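\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\nin}{\par\noindent}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\ZZ}{\overline{Z}{}^k}
\newcommand{\Jt}{\widetilde{J}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\sm}{{\rm sm}}
\begin{document}
\title{Division of normal functions and Saito's spread theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of M.~Saito's theorem on the spread of an irreducible component of the zero locus of an admissible normal function. The $n$-division points of the normal function form a finite covering of the base, which has a section over the zero locus. By normality, such a section passes to the smooth part of every member of the spread. The theorem of the fixed part on a curve then shows that a member is contained in the zero locus as soon as it meets it. This replaces the resolution of the family, its topological local triviality, and the direct images of mixed Hodge modules in the original proof. We also find that the spread is birational to its image.
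\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bs\nin
Fix an algebraically closed field $k\subset\C$ and a smooth complex algebraic variety $X=X_k\otimes_k\C$. We consider an admissible normal function $\nu:X\to J(\HH)$, where $\HH$ is an admissible variation of mixed Hodge structure with torsion-free lattice and weights at most $-1$, see \cite{Ka}, \cite{Sa1}, \cite{SZ}. The zero locus $N:=\nu^{-1}(0)$ is Zariski closed by \cite{BP}, \cite{KNU}, \cite{Sch} (see also \cite{BPS}). Choose an irreducible component $Z$ of $N$, and write $\ZZ$ for the smallest closed subvariety of $X$ which contains $Z$ and is defined over $k$.
\sk
Among the fields of definition of $Z\subset X$ containing $k$ there is a smallest one, $K$, see \cite[4.8.11]{EGA}. Take a finitely generated $k$-algebra $R\subset K$ with fraction field $K$, put $S_k:=\Spec R$, and let $Y_k$ be the closure in $X_k\times_kS_k$ of the model $Z_K$ of $Z$. We drop the subscript $k$ after base change to $\C$, and points of complex varieties are closed points. The {\it spread} $Y$ of $Z$ comes with two projections
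$$f:Y\to S,\qquad\pi:Y\to X,$$
and we view the fibers $Y_s$ of $f$ as subvarieties of $X$. The inclusion $R\subset\C$ is a point $s_0\in S$ with $Y_{s_0}=Z$. To {\it shrink} $S$ is to replace $S_k$ by a non-empty affine open subset; this never removes $s_0$.
\ms\nin
{\bf Theorem~1.} {\it The following hold once $S$ has been shrunk enough.
\sk\nin
{\rm(i)} Each $Y_s$ is either contained in $N$ or disjoint from $N$. The set $\Sigma$ of those $s\in S$ with $Y_s\subset N$ is Zariski closed, and $s_0$ is an isolated point of $\Sigma$.
\sk\nin
{\rm(ii)} The morphism $\pi:Y\to\ZZ$ is dominant, quasi-finite and birational. In particular $\dim\ZZ=\dim Z+\dim S$.}
\ms
Apart from the word ``birational'', this is the main theorem of Saito \cite[Theorem~1]{Sa2}. (His assumption that $k$ has finite transcendence degree will not be needed.) Saito resolves a relative compactification of $Y$ to get a topologically locally trivial family. Using direct images of mixed Hodge modules and an exact sequence for the group of admissible normal functions, he descends $\nu$ to a normal function on $S$, whose zero locus is $\Sigma$. He then isolates $s_0$ by a hyperplane section argument.
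\sk
We neither modify $Y$ nor construct a normal function on $S$. Instead we use the finite coverings
$$X_n:=\{\,(x,t)\mid x\in X,\ t\in J(\HH_x),\ nt=\nu(x)\,\}\longrightarrow X\qquad(n\geqslant1),$$
each of which has the section $t=0$ over $Z$. The proof rests on two statements. The first concerns $\nu$ and does not involve $k$; the second concerns $k$ and does not involve $\nu$. The superscript ``sm'' denotes the smooth locus, and sections of coverings are meant to be continuous.
\ms\nin
{\bf Proposition~1.} {\it Let $V\subset X$ be an irreducible closed subvariety such that every $X_n$ has a section over $V^{\sm}$. If $V$ meets $N$, then $V\subset N$.}
\ms\nin
{\bf Proposition~2.} {\it Suppose that $f$ is flat with integral fibers. If a finite covering of $X$ has a section over $Z$, then it has a section over $Y_s^{\sm}$ for every $s\in S$.}
\ms
The point of Proposition~2 is that $S$ does not have to be shrunk again for each covering, so it applies to all the $X_n$ at once. Besides the algebraicity of $N$, which is part of the setting, and basic algebraic geometry, we quote two classical results: the theorem of the fixed part on a curve, and the Riemann existence theorem. They are stated in (1.2) and (2.3).
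\sk
The two applications given in \cite{Sa2} follow quickly, and the second is now a consequence of birationality.
\ms\nin
{\bf Corollary~1.} {\it If some point of $Z$ is $k$-rational, then $K=k$.}
\ms\nin
{\bf Theorem~2.} {\it If $\dim S={\rm codim}_XZ$, then, for $S$ as in Theorem~$1$, the morphism $\pi:Y\to X$ is an open immersion, and $Z$ is a smooth connected component of $N$.}
\ms
Several ideas used below have appeared before. Charles \cite{Ch} studies fields of definition of zero loci in the geometric case by comparing the cohomology class of $\nu$ with its profinite version and applying the theorem of the fixed part. (Corollary~1 for cycles defined over $k$ is attributed to him in \cite{Sa2}.) The coverings $X_n$ are the usual Kummer coverings, and represent the finite levels of that class. The analogue of Corollary~1 for Hodge loci is due to Saito and Schnell \cite{SS}. Kreutz \cite[1.3]{Kr} reproved it by descending the $\ell$-adic local system to $\overline{\Q}$ and comparing the monodromy on Galois conjugate subvarieties. Conjugation reaches only the $k$-generic members of a spread, whereas Theorem~1 concerns all members; Proposition~2 provides for this. Finally, we follow \cite{Sa2} in deducing quasi-finiteness from the isolation of $s_0$, and our proof of birationality is a global form of the local degree count in \cite[3.7]{Sa2}.
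\sk
Section~1 treats the coverings $X_n$ over a curve. Section~2 collects the facts we need on spreads and coverings. The statements above are proved in Section~3.

\bs\bs
\vbox{\centerline{\bf 1. Division of admissible normal functions}
\bs\nin
This section contains the Hodge-theoretic part of the argument.}
\ms\nin
{\bf 1.1.~Division coverings.} A mixed Hodge structure of negative weights has no nonzero real vector in $F^0$, as one sees on the graded pieces of the weight filtration. So $\HH_{\R}$ is a real subbundle of the vector bundle $\Jt:=\HH_{\C}/F^0$, and $J:=J(\HH)=\Jt/\HH_{\Z}$ is, topologically, a locally trivial family of groups $(\R/\Z)^r\times\R^m$. Hence $X_n\to X$ is a covering of degree $n^r$. Moreover $\Jt\to J$ is a covering, so we have an exact sequence of sheaves of continuous sections
$$0\to\HH_{\Z}\to\Jt\to J\to0.\leqno(1.1.1)$$
\sk
By the definition of admissibility \cite{Sa1}, $\nu$ comes from an extension
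$$0\to\HH\to\E\to\Z_X\to0$$
of admissible variations of mixed Hodge structure. We have $\E_{\C}/F^0=\Jt$, and the elements of $\E_{x,\Z}$ lying over $1\in\Z$ map bijectively onto the points of $\Jt_x$ lying over $\nu(x)$, see \cite{Ca}. (The sign convention plays no role.) In particular:
\sk\nin
(a) $\nu(x)=0$ if and only if $1$ lifts to an element of $\E_{x,\Z}\cap F^0$;
\sk\nin
(b) a continuous lift of $\nu$ to $\Jt$ is the same as a flat section of $\E_{\Z}$ lifting $1$.
\sk\nin
All of this, including admissibility, is preserved by pull-back to a smooth curve.
\ms\nin
{\bf 1.2.~Theorem of the fixed part} (Steenbrink and Zucker \cite[(4.19)]{SZ}). {\it For an admissible variation of mixed Hodge structure $\E$ on a smooth connected algebraic curve $C$, the space $H^0(C,\E_{\Q})$ carries a mixed Hodge structure such that the restriction map to $\E_{x,\Q}$ is a morphism of mixed Hodge structures for every $x\in C$.}
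\sk
Only the case of unipotent local monodromy is really needed, since in the next lemma $C$ may be replaced by a finite covering.
\ms\nin
{\bf Lemma~1.3.} {\it Let $g:C\to X$ be a morphism from a smooth connected algebraic curve which lifts continuously to every $X_n$. If $g(c)\in N$ for one point $c\in C$, then $g(C)\subset N$.}
\ms\nin
{\it Proof.} Pull everything back to $C$. Let $\delta:\Gamma(C,J)\to H^1(C,\HH_{\Z})$ be the connecting homomorphism of (1.1.1). By hypothesis $\nu$ is divisible by every $n$ in $\Gamma(C,J)$, so $\delta(\nu)$ is divisible by every $n$. The group $H^1(C,\HH_{\Z})$ is finitely generated, hence $\delta(\nu)=0$. By (b), the space $I:=H^0(C,\E_{\Q})$ maps onto $\Q$.
\sk
By (1.2), $I$ is a mixed Hodge substructure of $\E_{c,\Q}$. The quotient $\E_{c,\Q}/I$ is therefore a quotient of the mixed Hodge structure $\HH_{c,\Q}$, and has negative weights. By (a), there is a lift $e\in\E_{c,\Z}\cap F^0$ of $1$. Its image in $\E_{c,\Q}/I$ is rational and lies in $F^0$, so it vanishes. Thus $e\in I$, and $e\in F^0I_{\C}$ by strictness. Applying (1.2) at the other points, we see that the flat section $e$ lies in $F^0$ everywhere. It is also integral and lifts $1$ everywhere, since this is so at $c$. Hence $\nu=0$ on $C$ by (a). \qed

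\bs\bs
\vbox{\centerline{\bf 2. Spreads and finite coverings}
\bs\nin
The facts gathered here are standard, and hold for any irreducible closed subvariety $Z\subset X$.}
\ms\nin
{\bf 2.1.~The spread.} The scheme $Y_k$ is integral, and its generic fiber $Z_K$ over $S_k$ is geometrically integral. By generic flatness and constructibility \cite[6.9.1 and 9.7.7]{EGA}, we can shrink $S$ so that $f$ is flat with integral (in particular non-empty) fibers. Then $f$ is open, all the $Y_s$ have the dimension of $Z$, and the open subset of $Y$ on which $f$ is smooth meets $Y_s$ in $Y_s^{\sm}$.
\sk
Since $Z_K$ is dense in $Y_k$, a closed subvariety of $X$ defined over $k$ contains $Z$ if and only if it contains $\pi(Y)$. The closure of $\pi(Y)$ is defined over $k$, so it equals $\ZZ$.
\sk
The minimality of $K$ is used only in the next lemma. Its proof is Weil's construction of the smallest field of definition \cite[Ch.~I, \S7]{We}.
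\ms\nin
{\bf Lemma~2.2.} {\it After shrinking $S$, the equality $Y_s=Z$ implies $s=s_0$.}
\ms\nin
{\it Proof.} Let $\Spec A\subset X_k$ be an affine open subset meeting $Z$, and let $\mathfrak p\subset A\otimes_kK$ be the ideal of $Z_K$. From a $k$-basis of $A$, extract a family $(a_i)$ which is a $K$-basis of $(A\otimes_kK)/\mathfrak p$. Each remaining basis element $b$ gives a relation
$$b-\textstyle\sum_ic_{b,i}\,a_i\in\mathfrak p\qquad(c_{b,i}\in K).\leqno(2.2.1)$$
These relations span $\mathfrak p$, so $Z$ is defined over the field generated by the $c_{b,i}$ over $k$. By minimality this field is $K$. Keep finitely many of the relations whose coefficients still generate $K$, and shrink $S$ so that these coefficients are regular on $S_k$ and embed it in an affine space. The chosen relations vanish on $Z_K$, hence on $Y$ (over $\Spec A$). If $Y_s=Z$, then $b=\sum_ic_{b,i}(s)\,a_i$ on $Z$ for each of them. The $a_i$ are linearly independent over $\C$ on $Z$, so $c_{b,i}(s)=c_{b,i}(s_0)$, and $s=s_0$. \qed
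\ms\nin
{\bf 2.3.~Finite coverings are defined over $k$.} The Riemann existence theorem \cite[XII, 5.1]{SGA} says that, for any complex algebraic variety, finite \'etale coverings and finite topological coverings form equivalent categories. It has the following well-known consequence (compare \cite[1.2 and 1.3]{SS}):
\sk\nin
{\it Every finite covering of $X$ is homeomorphic over $X$ to the base change of a finite \'etale morphism $X'_k\to X_k$.}
\sk
Indeed, the covering is algebraic, so it is defined and finite \'etale over some finitely generated $k$-subalgebra of $\C$. Thus it is a slice of a finite \'etale covering of $X\times B$ defined over $k$, with $B$ an irreducible variety. Since $B$ is path connected, all the slices are homeomorphic over $X$, and we take the slice at a $k$-rational point of $B$.

\bs\bs
\vbox{\centerline{\bf 3. Proofs of the main results}
\bs\nin
We first prove the two propositions, and then deduce the theorems.}
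\ms\nin
{\bf 3.1.~Proof of Proposition~1.} We may assume $\dim V>0$. Take $x\in V\cap N$ and $y\in V^{\sm}$. Any two points of an irreducible variety lie on an irreducible curve \cite[\S6, Lemma]{Mu}. Let $g:C\to V$ be the normalization of such a curve through $x$ and $y$. The covering $g^*X_n$ has a section over $g^{-1}(V^{\sm})$, whose complement in $C$ is finite. This section extends over each missing point, because the covering is trivial over a small disk and the punctured disk is connected. Lemma~1.3 now gives $y\in N$. So $V^{\sm}\subset N$, and $V\subset N$ since $N$ is closed. \qed
\ms\nin
{\bf 3.2.~Proof of Proposition~2.} By (2.3), we may assume that the covering comes from a finite \'etale morphism $X'_k\to X_k$, and its section over $Z$ is then algebraic. This section is defined over a finitely generated $K$-subalgebra of $\C$. Reducing modulo a maximal ideal, we get a finite extension $L$ of $K$ such that $Z_K\otimes_KL\to X_k$ lifts to $X'_k$.
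\sk
Let $T\to S_k$ be the normalization of $S_k$ in $L$, let $Y_k^{\circ}\subset Y_k$ be the open subset on which $Y_k\to S_k$ is smooth, and put
$$M:=Y_k^{\circ}\times_{S_k}T.$$
The scheme $M$ is smooth over the normal scheme $T$, and its generic fiber $Z_K^{\sm}\otimes_KL$ is integral. Hence $M$ is normal and integral. The finite morphism $M\times_{X_k}X'_k\to M$ has a section over this generic fiber. The closure of that section is finite and birational over $M$, so it is isomorphic to $M$ by normality. Therefore $M\to X_k$ lifts to $X'_k$.
\sk
As $T\to S_k$ is finite and surjective, every $s\in S=S_k(\C)$ comes from a point of $T(\C)$. The fiber of $M$ at that point is $Y_s^{\sm}$, and the restriction of the lift to it is the required section. \qed
\ms\nin
{\bf 3.3.~Proof of Theorem~1.} Shrink $S$ as in (2.1) and Lemma~2.2.
\sk
(i) Every $X_n$ has the section $t=0$ over $Z$, hence a section over every $Y_s^{\sm}$ by Proposition~2. By Proposition~1, each $Y_s$ is contained in $N$ or disjoint from it. The set $S\setminus\Sigma=f\bigl(Y\setminus\pi^{-1}(N)\bigr)$ is Zariski open, since $f$ is open.
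\sk
Let $N'$ be the union of the irreducible components of $N$ other than $Z$. If $s\in\Sigma$ and $Y_s\not\subset N'$, then $Y_s\subset Z$ by irreducibility, and $Y_s=Z$ by dimension. So Lemma~2.2 gives
$$\Sigma\cap f\bigl(Y\setminus\pi^{-1}(N')\bigr)=\{s_0\}.\leqno(3.3.1)$$
The second set on the left is open, so $s_0$ is isolated in $\Sigma$.
\sk
(ii) Dominance was noted in (2.1). For $z\in Z$ we have $\pi^{-1}(z)\subset\{z\}\times\Sigma$ by (i), so $(z,s_0)$ is isolated in $\pi^{-1}(z)$. The points of $Y$ which are not isolated in their fiber under $\pi$ form a closed subset $W$ defined over $k$, by the semicontinuity of fiber dimension \cite[13.1.3]{EGA}. We have just seen that $W$ misses $f^{-1}(s_0)$. So the image of $W_k$ in $S_k$ is constructible and omits the generic point, and a further shrinking removes it. Then $\pi$ is quasi-finite, and $\dim\ZZ=\dim Y=\dim Z+\dim S$.
\sk
It follows that $\pi$ is finite \'etale over a dense open subset $U\subset\ZZ$ defined over $k$. By the definition of $\ZZ$, the set $U$ meets $Z$, and hence contains a point $z\in Z\setminus N'$. By (i) and (3.3.1) we have $\pi^{-1}(z)=\{(z,s_0)\}$. So $\pi$ has degree one. All the assertions persist if $S$ is shrunk further. \qed
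\ms\nin
{\bf 3.4.~Proof of Corollary~1.} If $z\in Z$ is $k$-rational, then $\pi^{-1}(z)$ is finite and defined over the algebraically closed field $k$. Its point $(z,s_0)$ is therefore $k$-rational. This means that the inclusion $R\subset\C$ has image in $k$, that is, $K=k$. \qed
\ms\nin
{\bf 3.5.~Proof of Theorem~2.} By the dimension formula, $\ZZ$ is a connected component of $X$. A separated, quasi-finite and birational morphism to a normal variety is an open immersion by Zariski's main theorem, and this applies to $\pi$. Hence $Y_k$ is regular, so is its generic fiber $Z_K$, and $Z$ is smooth because the characteristic is zero. Finally, the image under $\pi$ of $Y\setminus f^{-1}(\Sigma\setminus\{s_0\})$ is an open subset of $X$ which meets $N$ exactly in $Z$. So $Z$ is open and closed in $N$. \qed
\ms\nin
{\bf Remark~3.6.} The descent of $\nu$ to a normal function on $S$, which is the auxiliary Proposition~1 of \cite{Sa2}, is neither used nor reproved here. The theorems we quote have substantial proofs of their own, and we do not claim that resolution of singularities can be removed from those. The simplification lies in the passage from them to Theorem~1: the comparison of $Y_{s_0}$ with the other fibers is the normality argument (3.2), and the Hodge theory is done on a single curve at a time.

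\end{document}
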